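\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\Proof}{\noindent\emph{Proof}. }
\newcommand{\Claim}[2]{\par\medskip\noindent\emph{Claim (#1). #2}\par\smallskip\noindent\emph{Proof.} }
\newcommand{\EndClaim}[1]{\par\noindent\emph{End of Claim (#1).}\par\medskip}

\begin{document}

\begin{frontmatter}

\title{On-line list coloring of claw-free perfect graphs and fuzzy circular interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the \emph{paint number} (on-line choice number) of every claw-free perfect graph equals its chromatic number. This strengthens the recent theorem that such graphs are chromatic-choosable. We also prove that the \emph{Alon--Tarsi number} of every fuzzy circular interval graph equals its chromatic number, which settles the conjecture of Gravier and Maffray, and its on-line form, for this basic class of quasi-line graphs. Both results rest on an operation which removes the squares between two cliques and which can be undone in the graph polynomial.
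\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent
The \emph{On-line List Coloring Problem} \cite{Schauz09,Zhu} in a graph $G(V,E)$ with budget function $f:V\rightarrow\mathbb Z$ is the following game. In each round an adversary marks a set $S$ of uncolored nodes and we give a new color to a stable subset of $S$. We must color each node $v$ no later than the $f(v)$-th time it is marked. Formally, $G$ is \emph{$f$-paintable} if $f\ge1$ and every non-empty $S\subseteq V$ contains a stable set $I$ such that $G-I$ is $(f-\mathbf 1_S)$-paintable. The \emph{paint number} $\chi_P(G)$ is the least constant $k$ such that $G$ is $k$-paintable. The adversary can mark, color by color, the nodes whose lists contain that color. Hence the chromatic number $\chi(G)$ and the choice number $\chi_\ell(G)$ satisfy $\chi(G)\le\chi_\ell(G)\le\chi_P(G)$.

\medskip\noindent
We write $N(W)$ for the set of nodes outside $W$ with a neighbor in $W$, $N[v]$ for the closed neighborhood of $v$ and $\alpha(G)$ for the stability number. Two disjoint sets are \emph{universal} (\emph{null}) to each other if all (none) of the possible edges between them are present. We write $(w:x,y,z)$ for a \emph{claw}, an induced $K_{1,3}$ with center $w$. A \emph{net} $(x,y,z:x',y',z')$ is an induced subgraph formed by a triangle $xyz$ and three pendant edges $xx',yy',zz'$. A \emph{square} is an induced cycle of length four. A \emph{clique cutset} of a connected graph is a clique whose removal disconnects it. A graph, connected or not, is a \emph{clique-strip} if its nodes are partitioned into cliques $H_0,\dots,H_p$ with $H_i$ null to $H_j$ whenever $|i-j|\ge2$. A \emph{root} is a clique $K$, possibly empty, such that $N(v)\setminus K$ is a clique for each $v\in K$; non-empty roots are the simplicial cliques of \cite{CSroots}. We denote by $f^k_K$ the function equal to $|K|$ on $K$ and to $k$ elsewhere.

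\medskip\noindent
All polynomials have rational coefficients and variables $x_v$ $(v\in V)$. A polynomial \emph{fits} $e:V\rightarrow\mathbb Z$ if it has a monomial, with non-zero coefficient, in which each $x_v$ has exponent at most $e(v)$. We often use two evident facts: if a sum fits $e$ then so does one of its terms, and if a product fits $e$ then so does each factor. The \emph{graph polynomial} $P_G=\prod_{uv\in E}(x_u-x_v)$ is defined up to sign. We say that $G$ is \emph{$f$-AT} if $P_G$ fits $f-1$; this property passes to subgraphs. The least constant $k$ such that $G$ is $k$-AT is the \emph{Alon--Tarsi number} $AT(G)$ \cite{AlonTarsi}.

\medskip\noindent
In \cite{GM97} Gravier and Maffray conjectured that every claw-free graph satisfies $\chi_\ell=\chi$. For line graphs this is the List Edge Coloring Conjecture. The on-line form of the conjecture asks for $\chi_P=\chi$ (see \cite{Zhu,KKLZ}). In \cite{Galvin} Galvin proved $\chi_\ell=\chi$ for line graphs of bipartite multigraphs, and in \cite{Schauz09} Schauz showed that his proof works on-line. Peterson and Woodall \cite{PW} extended Galvin's theorem to perfect line graphs, and Gravier, Maffray and Pastor \cite{GMP} treated claw-free perfect graphs with $\chi\le4$. Very recently $\chi_\ell=\chi$ was obtained for elementary graphs by Narayanan, Vasudevan and Somasundaram \cite{NVS} and for all claw-free perfect graphs by Mishra, Narayanan and Shankar \cite{MNS}. Among imperfect graphs, it was proved for powers of cycles by Prowse and Woodall \cite{PrW} and for all circular-arc graphs by Tao \cite{Tao}.

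\medskip\noindent
In this paper we go beyond these results in two directions.
\begin{description}
\item[(A)] Every claw-free perfect graph satisfies $\chi_P=\chi$. More generally, so does every claw-free graph in which each connected induced subgraph without clique cutset is perfect or has stability number at most two (Theorem~\ref{Main}).
\item[(B)] Every fuzzy circular interval graph satisfies $AT=\chi_P=\chi_\ell=\chi$ (Theorem~\ref{Fuzzy}).
\end{description}
Result (A) implies the theorems of \cite{NVS,MNS} and does not use them. In general $\chi_\ell=\chi$ does not imply $\chi_P=\chi$, even for perfect graphs: $K_{2,2,3}$ is $3$-choosable but not $3$-paintable \cite{KKLZ}. Nor can $\chi_P$ be replaced by $AT$ in (A), since the line graph of $K_{3,3}$ is not $3$-AT \cite{AlonTarsi}. The graphs in (B) form one of the two classes in the structure theorem of Chudnovsky and Seymour for quasi-line graphs \cite{CSsurvey}, the other of which contains all line graphs. They need be neither perfect nor circular-arc, and to our knowledge (B) is new already for $\chi_\ell$. We do not settle the conjecture for all claw-free graphs.

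\medskip\noindent
Our starting point is the method of Nobili and Sassano \cite{NS} for the weighted stable set problem in \{claw, net\}-free graphs. They cut the graph into clique-strips by taking distance layers from a clique, and then destroy the squares between consecutive cliques, keeping the optimum, until an interval graph remains. Related reductions are known to preserve the chromatic number \cite{KR}. We show that squares can also be destroyed in such a way that the Alon--Tarsi property lifts back to the original graph. Where the polynomial method fails globally, we apply it to each pair of cliques separately and coordinate the pairs by a stable matching, as in Galvin's proof. We use the following standard facts.

\begin{Proposition}\label{Basic}
Let $G(V,E)$ be a graph and $f:V\rightarrow\mathbb Z$. Then:
\begin{description}
\item[\emph{(i)}] if $G$ is $f$-paintable and $g\ge f$ then $G$ is $g$-paintable \emph{\cite{Schauz09,Zhu}};
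\item[\emph{(ii)}] if $G$ is $f$-AT then it is $f$-paintable \emph{\cite{Schauz10}};
\item[\emph{(iii)}] if $(V_1,V_2)$ is a partition of $V$, $G[V_1]$ is $f$-paintable and $G[V_2]$ is $g$-paintable for $g(v)=f(v)-|N(v)\cap V_1|$, then $G$ is $f$-paintable.
\end{description}
\end{Proposition}

\noindent
For \emph{(iii)}, answer $S\cap V_1$ with a set $I_1$ in $G[V_1]$ and then answer $(S\cap V_2)\setminus N(I_1)$ in $G[V_2]$. Each $v\in V_2$ is withheld from the second game at most $|N(v)\cap V_1|$ times.

\section{Uniquely colorable supergraphs}

\noindent
Here we treat three classes by adding edges until the coloring becomes unique. The link between unique colorability and the polynomial method is due to Akbari, Mirrokni and Sadjad \cite{AMS}; we need the following variant.

\begin{Lemma}\label{Unique}
Let $G(V,E)$ be a graph with $\chi(G)=k$ in which every $k$-coloring has the same color classes $V_1,\dots,V_k$. Let $K$ be a clique of size $r\ge0$ meeting $V_1,\dots,V_r$. For $i<j$ let $d_{ij}=|V_i|+|V_j|-1$ if $i\le r<j$ and $d_{ij}=|V_i|+|V_j|$ otherwise. If at most $d_{ij}$ edges join $V_i$ to $V_j$ for all $i<j$, then $G$ is $f^k_K$-AT.
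\end{Lemma}

\Proof Let $f=f^k_K$. Multiply $P_G$ by factors $x_u-x_v$ with $u\in V_i$, $v\in V_j$ until each pair $i<j$ has exactly $d_{ij}$ factors. The resulting polynomial $P$ has degree $(k-1)|V|-r(k-r)=\sum_v(f(v)-1)$. Let $L_v=\{1,\dots,f(v)\}$. By the coefficient formula of multivariate interpolation \cite{Lason}, the coefficient of $\prod_v x_v^{f(v)-1}$ in $P$ is
\[
\sum_{\varphi\in\prod_v L_v}\frac{P(\varphi)}{\prod_v\prod_{c\in L_v\setminus\{\varphi(v)\}}(\varphi(v)-c)} .
\]
The non-zero terms are those in which $\varphi$ has a constant value $t_i$ on each $V_i$, where $(t_1,\dots,t_k)$ is a permutation of $\{1,\dots,k\}$ with $\{t_1,\dots,t_r\}=\{1,\dots,r\}$. In such a term a node $v\in V_i$ contributes $\prod_{j\le f(v),\,j\ne i}(t_i-t_j)$ to the denominator. Hence numerator and denominator both equal $\prod_{i<j}(t_i-t_j)^{d_{ij}}$, up to signs which do not depend on $t$. The coefficient is therefore $\pm r!\,(k-r)!\ne0$.
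\done

\begin{Definition}\emph{\cite{ChvSbi}}
A graph is \emph{peculiar} if it is obtained as follows (indices modulo $3$). Partition a clique $W$ into six non-empty sets $A_i,B_i$ $(i=1,2,3)$ and delete at least one edge between $A_i$ and $B_{i+1}$ for each $i$. Then add three non-empty, mutually null cliques $T_1,T_2,T_3$, with $T_i$ null to $A_i\cup B_i$ and universal to the rest of $W$.
\end{Definition}

\noindent
Part \emph{(i)} of the next theorem is the polynomial form of Tao's theorem \cite{Tao}, and we prove it only for completeness. For $K=\emptyset$, part \emph{(ii)} goes back to \cite{HWZ}.

\begin{Theorem}\label{Three}
Let $G$ be a graph and $k\ge\chi(G)$. Then:
\begin{description}
\item[\emph{(i)}] if $G$ is a circular-arc graph then it is $k$-AT;
\item[\emph{(ii)}] if $\alpha(G)\le2$ and $K$ is a root then $G$ is $f^k_K$-AT;
\item[\emph{(iii)}] if $G$ is peculiar then it is $k$-AT and its only root is empty.
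\end{description}
\end{Theorem}

\Proof We can assume $k=\chi(G)$. We fix a $k$-coloring and construct in each case a supergraph to which Lemma~\ref{Unique} applies.

\smallskip\noindent
\emph{(i)} Take a model whose arcs have distinct starting points. Extend each arc clockwise up to, but not including, the starting point of the next arc of its color class. Now each class partitions the circle. If two arcs meet then one contains the starting point of the other, so at most $|V_i|+|V_j|$ edges join two classes $V_i,V_j$. The arcs over any point form a clique of size $k$, and passing a starting point replaces one of them by its successor in the same class. Hence every $k$-coloring is constant on each class.

\smallskip\noindent
\emph{(ii)} Add isolated nodes so that each class has exactly two nodes. Since $K$ is a root, each $v\in K$ has a non-neighbor in each class disjoint from $K$. Keep one such non-edge for each $v$ and each such class, and add all the other edges between different classes. The edge bounds of Lemma~\ref{Unique} hold with equality. The nodes outside $K$ induce a complete $k$-partite graph, and each node of $K$ has a neighbor in all its parts but one. Hence the color classes are unique.

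\smallskip\noindent
\emph{(iii)} A stable set meeting $W$ has at most two nodes. So the classes with more than two nodes are triples $\{t_1^j,t_2^j,t_3^j\}$ $(j=1,\dots,s)$ with $t_i^j\in T_i$. Let $T_i'=\{t_i^1,\dots,t_i^s\}$. Add the edges $t_1^ht_2^j$ and $t_1^ht_3^j$ for all $h<j$. In each of the other $k-s$ classes select a node and join it to all nodes outside its class. Two triples are now joined by five edges. A node outside the triples which is not selected is null to some $T_i'$, so a triple and a class of size two are joined by at most five edges. The remaining bounds are trivial.

In any $k$-coloring the selected nodes use $k-s$ colors and each $T_i'$ uses all the other $s$. By induction on $j=s,\dots,1$, both $t_2^j$ and $t_3^j$ have the color of $t_1^j$. Any remaining node is universal to some $T_i'$ and to the selected nodes of the other classes, so it has the color of the selected node of its own class. Hence the color classes are unique and $G$ is $k$-AT.

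Finally suppose, by contradiction, that $K$ is a non-empty root. Choose $t_i\in T_i$ and non-adjacent pairs $P_i=\{a_i,b_{i+1}\}$ with $a_i\in A_i$, $b_{i+1}\in B_{i+1}$. Of two non-adjacent neighbors of a node of $K$, exactly one belongs to $K$. Every node is universal to some $P_i$, and the three pairs are mutually universal. Hence $K$ contains one node of each $P_i$, and consequently one of $t_1,t_2,t_3$, say $t_3$. Then $a_3,b_3\notin K$ and so $b_1,a_2\in K$. The neighbors $a_1,t_1$ of $a_2$ give $a_1\in K$, and the neighbors $b_2,t_2$ of $b_1$ give $b_2\in K$. But $a_1$ and $b_2$ are non-adjacent, a contradiction.
\done

\section{Squares and clique-strips}

\noindent
For disjoint sets of nodes $A,B$ let $\Delta(A)$ be the Vandermonde product of the variables of $A$, and let
\[
R(A,B)=\prod_{a\in A,\ b\in B}(x_a-x_b),\qquad Q(A,B)=\prod_{a\in A,\ b\in B,\ ab\in E}(x_a-x_b).
\]
A polynomial is \emph{alternating in $A$} if it changes sign when two variables of $A$ are exchanged. It is then divisible by $\Delta(A)$.

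\begin{Lemma}\label{Lift}
Let $A,B$ be disjoint sets of nodes with $m$ pairwise disjoint non-edges between them, and let $(B_0,B_1)$ be a partition of $B$ with $|B_1|=m$. Let $e:V\rightarrow\mathbb Z$ be constant on $A$ and constant on $B$, and let $\Pi$ be alternating in $A$ and in $B$. If $\Pi\,R(A,B_0)$ fits $e$ then $\Pi\,Q(A,B)$ fits $e$.
\end{Lemma}

\Proof The polynomial $\Psi=\Pi\,R(A,B_0)$ is alternating in $A$ and in $B_1$. Choose a monomial $g$ such that $x^e=\prod_v x_v^{e(v)}$ has a non-zero coefficient in $g\Psi$. The permutations of $A$ and of $B_1$ fix $x^e$. Hence this coefficient does not change if $g$ is replaced by its signed average over those permutations. The average is divisible by $\Delta(A)\Delta(B_1)$, so $\Delta(A)\Delta(B_1)\Psi$ fits $e$.

Each variable of $B_1$ has degree $m-1<|A|$ in $\Delta(B_1)$. Lagrange interpolation in these variables at the points $x_a$ $(a\in A)$ gives
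\[
\Delta(B_1)=\sum_{\sigma}\pm\Delta(\sigma(B_1))\prod_{b\in B_1}\ \prod_{a\in A\setminus\{\sigma(b)\}}\frac{x_b-x_a}{x_{\sigma(b)}-x_a},
\]
where $\sigma$ ranges over the injections from $B_1$ to $A$. The denominator of a term is $\pm\Delta(\sigma(B_1))^2R(\sigma(B_1),A\setminus\sigma(B_1))$, which divides $\Delta(\sigma(B_1))\Delta(A)$. It follows that
\[
\Delta(A)\Delta(B_1)R(A,B_0)=\sum_\sigma h_\sigma Q_\sigma,\qquad Q_\sigma=\frac{R(A,B)}{\prod_{b\in B_1}(x_{\sigma(b)}-x_b)},
\]
where each $h_\sigma$ is a polynomial. Hence $\Pi\,Q_\sigma$ fits $e$ for some $\sigma$. Permute $A$ and $B$ so that the $m$ pairs omitted in $Q_\sigma$ become the given non-edges. This fixes $e$, changes at most the sign of $\Pi$ and turns $Q_\sigma$ into a multiple of $Q(A,B)$. The lemma follows.
\done

\begin{Definition}
Two disjoint non-empty cliques $A,B$ form a \emph{homogeneous pair} if every node outside $A\cup B$ is universal or null to $A$, and universal or null to $B$. Let $m$ be the maximum number of pairwise disjoint non-edges between $A$ and $B$, and let $(B_0,B_1)$ be a partition of $B$ with $|B_1|=m$. The graph obtained by making $A$ universal to $B_0$ and null to $B_1$ is a \emph{reduction} of $G$ at $(A,B)$.
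\end{Definition}

\begin{Theorem}\label{Reduction}
Let $G'$ be a reduction of $G$ at $(A,B)$. Then:
\begin{description}
\item[\emph{(i)}] $\chi(G')\le\chi(G)$;
\item[\emph{(ii)}] if $f$ is constant on $A$ and constant on $B$, and $G'$ is $f$-AT, then $G$ is $f$-AT;
\item[\emph{(iii)}] if $G$ is claw-free and $A\cup B$ contains a square, then $G'$ is claw-free and has fewer distinct closed neighborhoods than $G$.
\end{description}
\end{Theorem}

\Proof In a coloring of $G$ at most $m$ colors occur in both $A$ and $B$. Rearranging the colors of $B$ so that these occur in $B_1$ proves \emph{(i)}. For \emph{(ii)} apply Lemma~\ref{Lift} with $e=f-1$ and $\Pi=P_G/Q(A,B)$, which is alternating in $A$ and in $B$ by homogeneity.

For \emph{(iii)} let $(a,a',b',b)$ be a square with $a,a'\in A$. Then $G'$ arises from the subgraph of $G$ induced by $(V\setminus(A\cup B))\cup\{a,b,b'\}$ by substituting the cliques $A,B_0,B_1$ for $a,b,b'$. This creates no claw. The nodes outside $A\cup B$ keep their closed neighborhoods. In $G$ the square provides four further ones, since each of its nodes is neither universal nor null to the opposite clique. In $G'$ the set $A\cup B$ provides at most three.
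\done

\noindent
In the next proof we grow a homogeneous pair from a square, a standard device (see \cite{CK}).

\begin{Theorem}\label{Strip}
Let $G$ be a claw-free clique-strip with cliques $H_0,\dots,H_p$ and let $k\ge\chi(G)$. Then $G$ is $f^k_{H_0}$-AT, and in particular $k$-AT.
\end{Theorem}

\Proof We use induction on the number of distinct closed neighborhoods.

\Claim{i}{If $H_i\cup H_{i+1}$ contains a square then some homogeneous pair $(A,B)$ with $A\subseteq H_i$ and $B\subseteq H_{i+1}$ contains a square.}
Consider the pairs $A\subseteq H_i$, $B\subseteq H_{i+1}$ such that $A\cup B$ contains a square and, whenever $A$ or $B$ is partitioned into two non-empty parts, some square in $A\cup B$ meets both parts. A single square gives such a pair. Take a maximal one.

Let $(a,a',b',b)$ be a square in $A\cup B$ with $a,a'\in A$. If $u\in H_{i-1}$ were adjacent to $a$ and not to $a'$, then $(a:u,a',b)$ would be a claw. It follows that all nodes of $A$ have the same neighbors in $H_{i-1}$. So a node $v\notin A\cup B$ which is neither universal nor null to $A$ belongs to $H_{i+1}$. By the choice of $(A,B)$, we can take the square so that $va\in E$ and $va'\notin E$. But then $(a,a',b',v)$ is a square and $v$ can be added to $B$, contradicting maximality. The argument for $B$ is symmetric.
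\EndClaim{i}

If some $H_i\cup H_{i+1}$ contains a square, reduce $G$ at the pair given by the claim. The result is a clique-strip with the same cliques, and $f^k_{H_0}$ is constant on each of them. So Theorem~\ref{Reduction} and induction apply.

Otherwise, for each $i$, the sets $N(v)\cap H_{i-1}$ $(v\in H_i)$ are nested. List $H_0,\dots,H_p$ in this order, and within $H_i$ list the nodes so that these sets decrease. The earlier neighbors of any node then form a clique. There are at most $k-1$ of them, and at most $|H_0|-1$ for a node of $H_0$. Choosing the later variable in every factor of $P_G$ gives a lexicographically extreme monomial, which has coefficient $\pm1$ and the required exponents.
\done

\section{Frames and feasible orderings}

\noindent
We now turn to graphs in which many pairs of cliques are attached to a bipartite skeleton. To distinguish them from the nodes of $G$, we call the vertices of the skeleton \emph{sites}. We write $\delta(u)$ for the set of edges at a site $u$.

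\begin{Definition}
A \emph{frame} of $G(V,E)$ is a bipartite multigraph with edge-set $V$, whose sides are called \emph{left} and \emph{right} and each of whose sites is a \emph{hub} or an \emph{augment}, such that:
\begin{description}
\item[\emph{(i)}] for each augment $z$, the set $\delta(z)$ consists of a set $A_z$ of edges joining $z$ to one hub and a set $B_z$ of edges joining $z$ to another hub (either set may be empty);
\item[\emph{(ii)}] two nodes of $G$ with a common hub are adjacent, and two nodes with no common site are non-adjacent.
\end{description}
A node of $G$ is \emph{plain} if both its ends are hubs.
\end{Definition}

\noindent
The adjacency between the cliques $A_z$ and $B_z$ is arbitrary. For a sequence $c=(c_1,\dots,c_{|A|})$ of non-negative integers let $D_c(A)=\det(x_a^{c_s})$, with rows $a\in A$ and columns $s$; the empty determinant is $1$. Sequences are compared entry by entry.

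\begin{Definition}
A pair of disjoint cliques $(A,B)$ is \emph{safe for $(c,d,f)$} if $Q(A,B)D_{c'}(A)D_{d'}(B)$ fits $f$ on $A\cup B$ for some $c'\ge c$ and $d'\ge d$.

An \emph{ordering} of a frame gives a linear order on $\delta(u)$ for each hub $u$. The position $r_u(v)\ge1$ of $v$ in this order is its \emph{rank}. The ordering is \emph{feasible for $f$} if:
\begin{description}
\item[\emph{(i)}] each plain node $v$ with ends $u,u'$ satisfies $f(v)\ge r_u(v)+r_{u'}(v)-1$;
\item[\emph{(ii)}] for each augment $z$, the pair $(A_z,B_z)$ is safe for $(c,d,f)$, where $c$ and $d$ list the ranks of $A_z$ and of $B_z$ in increasing order.
\end{description}
\end{Definition}

\noindent
We first study one round of the game at one augment. Let $(A,B)$ be safe for $(c,d,f)$, with $c$ and $d$ positive and strictly increasing. Let $S$ be the marked set and $f'=f-\mathbf 1_S$. For $0\le i\le|A|$ let
\[
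c^{i,0}=(c_1,\dots,c_i,\,c_{i+1}-1,\dots,c_{|A|}-1),
\]
and for $i\ge1$ let $c^{i,1}$ be $c^{i,0}$ with its $i$-th entry deleted. Define $d^{j,0}$ and $d^{j,1}$ in the same way. A stable set $I\subseteq S\cap(A\cup B)$, with $\mu=|I\cap A|$ and $\nu=|I\cap B|$, is \emph{admissible at $(i,j)$} if $\mu\le i$, $\nu\le j$ and $(A\setminus I,B\setminus I)$ is safe for $(c^{i,\mu},d^{j,\nu},f')$. The pair $(i,j)$ will describe a round in which only the first $i$ positions of $A$ and the first $j$ positions of $B$ are available, the others being preceded by a node colored in that round.

\begin{Lemma}\label{Response}
For all $0\le i\le|A|$ and $0\le j\le|B|$ one can choose a set $I(i,j)$ admissible at $(i,j)$ so that:
\begin{description}
\item[\emph{(a)}] if $I(i,j)$ meets $A$ then so does $I(i,j')$ for every $j'<j$;
\item[\emph{(b)}] if $I(i,j)$ meets $B$ then so does $I(i',j)$ for every $i'<i$.
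\end{description}
\end{Lemma}

\Proof Let $Q=Q(A,B)$. Fix $c'\ge c$, $d'\ge d$ and $e\le f$ such that the coefficient $\tau$ of $x^e$ in $Q\,D_{c'}(A)D_{d'}(B)$ is non-zero. Let $n_A=\sum_{a\in A}e(a)-\sum_sc'_s$ and $n_B=\sum_{b\in B}e(b)-\sum_sd'_s$. Then $Q$ is homogeneous of degree $n_A+n_B$. Write $Q=\sum_{h\in\mathbb Z}Q_h$, where $Q_h$ is homogeneous of degree $n_A+h$ in the variables of $A$ and of degree $n_B-h$ in those of $B$.

For each $v\in A\cup B$ we define two linear functionals on the polynomials in $x_v$. If $v\in S$, let $\epsilon_v$ be evaluation at $1$ and let $\ell_v$ be minus the sum of the coefficients of $x_v^n$ with $n<e(v)$. If $v\notin S$, let $\epsilon_v=0$ and let $\ell_v$ be the coefficient of $x_v^{e(v)}$. In both cases
\begin{equation}\label{Func}
\ell_v(x_v^n)=0\ \text{ for } n>f'(v),\qquad
(\epsilon_v+\ell_v)(x_v^n)=\begin{cases}0&\text{for } n<e(v),\\ 1&\text{for } n=e(v).\end{cases}
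\end{equation}

Fix $(i,j)$. Let $F_i$ be obtained from $D_{c'}(A)$ by replacing each entry $x_a^{c'_s}$ with $x_a^{c'_s}-x_a^{c'_s-1}$ in the columns $s>i$. For a polynomial $g$ in the variables of $A$, and for $a\in A$, let
\begin{gather*}
M(g)=\Big(\bigotimes_{v\in A}(\epsilon_v+\ell_v)\Big)(gF_i),\qquad
L(g)=\Big(\bigotimes_{v\in A}\ell_v\Big)(gF_i),\\
W_a(g)=\Big(\epsilon_a\otimes\bigotimes_{v\in A\setminus\{a\}}\ell_v\Big)(gF_i).
\end{gather*}
Since $F_i$ vanishes when two variables are equal to $1$, we have $M=L+\sum_aW_a$. The part of top degree of $F_i$ is $D_{c'}(A)$. Hence, by (\ref{Func}), $M(g)=0$ if $g$ has degree less than $n_A$. If $g$ is homogeneous of degree $n_A$, then $M(g)$ is the coefficient of $\prod_{a\in A}x_a^{e(a)}$ in $gD_{c'}(A)$, which does not depend on $i$. Define $F'_j$, $M'$, $L'$ and $W'_b$ in the same way for $B$. It follows that
\begin{equation}\label{Total}
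(M\otimes M')(Q)=(M\otimes M')(Q_0)=\tau .
\end{equation}

\Claim{i}{If $(L\otimes L')(Q)\ne0$ then $\emptyset$ is admissible at $(i,j)$. If $(W_a\otimes W'_b)(Q)\ne0$ then so is $\{a,b\}$. If $(W_a\otimes L')(Q_h)\ne0$ for some $h$ then so is $\{a\}$, and if $(L\otimes W'_b)(Q_h)\ne0$ for some $h$ then so is $\{b\}$.}
By linearity in the columns, $F_i$ is a signed sum of determinants $D_{c''}(A)$ with $c''\ge c^{i,0}$. At $x_a=1$ the row of $a$ has entries $1$ in the columns $s\le i$ and $0$ in the others. So $F_i|_{x_a=1}$ is zero if $i=0$. Otherwise, expanding along that row, it is a signed sum of determinants $D_{c''}(A\setminus\{a\})$ with $c''\ge c^{i,1}$. Here we use that, $c$ being increasing, deleting an entry $s\le i$ from $c^{i,0}$ leaves a sequence which is at least $c^{i,1}$. The same holds for $F'_j$. Observe also that $W_a=0$ unless $a\in S$, and likewise for $W'_b$.

By (\ref{Func}), a polynomial on which a tensor product of functionals $\ell_v$ is non-zero fits $f'$. This gives the first assertion. It also gives the second, because $Q|_{x_a=x_b=1}$ is a multiple of $Q(A\setminus\{a\},B\setminus\{b\})$ and is zero if $ab\in E$.

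In the third case we obtain that $Q_h|_{x_a=1}\,D_{c''}(A\setminus\{a\})\,D_{d''}(B)$ fits $f'$ for some $c''\ge c^{i,1}$ and $d''\ge d^{j,0}$. For fixed $c''$ and $d''$, different values of $h$ give products of different degrees in the variables of $B$, so no cancellation occurs when we sum over $h$. Hence $Q|_{x_a=1}\,D_{c''}(A\setminus\{a\})\,D_{d''}(B)$ fits $f'$. Since $Q|_{x_a=1}$ is a multiple of $Q(A\setminus\{a\},B)$, the set $\{a\}$ is admissible. The fourth case is symmetric.
\EndClaim{i}

Call $(i,j)$ \emph{critical} if no set of size one is admissible at $(i,j)$. Let $\lambda(i,j)=(L\otimes L')(Q)$.

\Claim{ii}{Two critical pairs with the same $i$, or with the same $j$, have the same value of $\lambda$. At a critical pair with $\lambda=0$ some set $\{a,b\}$ is admissible.}
At a critical pair, Claim~\emph{(i)} gives for every $h$
\[
(M\otimes L')(Q_h)=(L\otimes L')(Q_h)=(L\otimes M')(Q_h).
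\]
The left-hand side vanishes for $h<0$ and the right-hand side for $h>0$. Hence $\lambda(i,j)=(M\otimes L')(Q_0)=(L\otimes M')(Q_0)$. The first of these expressions does not depend on $i$ and the second does not depend on $j$. Moreover, by (\ref{Total}), we have $0\ne\tau=\lambda(i,j)+\sum_{a,b}(W_a\otimes W'_b)(Q)$. The second assertion now follows from Claim~\emph{(i)}.
\EndClaim{ii}

Let $I(i,j)$ be an admissible set $\{a\}\subseteq A$ if there is one, and otherwise an admissible set $\{b\}\subseteq B$ if there is one. At a critical pair let it be $\emptyset$ if $\lambda\ne0$ and an admissible set $\{a,b\}$ if $\lambda=0$.

The sequences $c^{i,0}$ and $d^{j,0}$ increase with $i$ and $j$, while $c^{i,1}$ and $d^{j,1}$ weakly decrease, because $c_i\le c_{i+1}-1$ and $d_j\le d_{j+1}-1$. Hence an admissible $\{a\}$ stays admissible when $i$ increases or $j$ decreases, and an admissible $\{b\}$ stays admissible when $i$ decreases or $j$ increases.

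To prove \emph{(a)} we can therefore assume that $(i,j)$ is critical with $\lambda=0$. Then no $\{b\}$ is admissible at $(i,j')$. So either some $\{a\}$ is, or $(i,j')$ is critical and has $\lambda=0$ by Claim~\emph{(ii)}. In both cases $I(i,j')$ meets $A$. To prove \emph{(b)} observe that no $\{a\}$ is admissible at $(i,j)$, and hence none at $(i',j)$. If some $\{b\}$ is admissible at $(i',j)$ we are done. Otherwise both pairs are critical, and $\lambda(i',j)=\lambda(i,j)=0$.
\done

\noindent
Properties \emph{(a)} and \emph{(b)} say that an augment regards its two hubs as substitutes, in the sense of Kelso and Crawford \cite{KC}. This allows us to use the deferred acceptance procedure of Gale and Shapley \cite{GS}.

\begin{Theorem}\label{Engine}
If a frame of $G(V,E)$ has an ordering feasible for $f$, then $G$ is $f$-paintable.
\end{Theorem}

\Proof Since ranks are positive, feasibility implies $f\ge1$. We use induction on $\sum_vf(v)$. Given a non-empty $S\subseteq V$, it suffices to find a stable set $I\subseteq S$ and an ordering for $G-I$ feasible for $f-\mathbf 1_S$.

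For each augment $z$ let $I_z(i,j)$ be given by Lemma~\ref{Response}, and list $A_z$ as $a_1,a_2,\dots$ and $B_z$ as $b_1,b_2,\dots$ by increasing rank. The \emph{candidates} are the plain nodes of $S$ and all the nodes which are not plain. We maintain a set $J$ of \emph{rejected} candidates, initially empty. It determines a set $O$ of \emph{offered} candidates:
\begin{itemize}
\item a left hub offers its first candidate not in $J$, if any;
\item a left augment $z$ has \emph{state} $(i,j)=(|A_z\setminus J|,|B_z\setminus J|)$; it offers $a_i$ if $I_z(i,j)$ meets $A_z$, and $b_j$ if $I_z(i,j)$ meets $B_z$.
\end{itemize}
As long as possible we add one offered node to $J$ by one of the following rules, and update $O$:
\begin{itemize}
\item a right hub rejects an offered node if an earlier node in its order is offered;
\item a right augment $z$ has \emph{state} $(i,j)=(|A_z\cap(J\cup O)|,|B_z\cap(J\cup O)|)$; it rejects an offered node of $A_z$ if $I_z(i,j)$ misses $A_z$, and an offered node of $B_z$ if $I_z(i,j)$ misses $B_z$.
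\end{itemize}
An offer stands until it is rejected. This is clear at a left hub, and at a left augment it follows from \emph{(a)} and \emph{(b)}. Hence $J\cup O$ only grows. At a left augment we always have $A_z\setminus J=\{a_1,\dots,a_i\}$. At a right augment we have $A_z\cap(J\cup O)=\{a_1,\dots,a_i\}$, and only $a_i$ can be in $O$, because left hubs make their offers in order. The same holds for $B_z$.

When the procedure stops, each hub has at most one node in $O$. Say that $v$ is \emph{overtaken} at a hub $u$ if a node of $O$ precedes $v$ in the order of $u$. A node rejected by a right hub is overtaken there, since the earliest offer to that hub can only be displaced by an earlier one. A candidate outside $J\cup O$ whose left end is a hub is overtaken at that hub. In particular, each plain node of $S\setminus O$ is overtaken at one of its ends.

\Claim{i}{Let $z$ be an augment with final state $(i,j)$. Every $a_s$ with $s>i$ is overtaken at its hub. Moreover, $O\cap A_z=\{a_i\}$ if $I_z(i,j)$ meets $A_z$, and $O\cap A_z=\emptyset$ otherwise. The same holds for $B_z$.}
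The first assertion follows from the two observations just made. The second holds by definition at a left augment, so let $z$ be a right augment. If $i=0$ then $I_z(i,j)$ misses $A_z$ by admissibility. If $a_i\in O$ then $I_z(i,j)$ meets $A_z$, since no rejection is possible. If $a_i\in J$ then it was rejected in a state $(i,j')$ with $j'\le j$. So $I_z(i,j')$ misses $A_z$ and, by \emph{(a)}, so does $I_z(i,j)$.
\EndClaim{i}

Let $I\subseteq S$ consist of the plain nodes of $O$ and of the sets $I_z(i,j)$ for the final states. If $I\cap A_z=\{a\}$, exchange $a$ and $a_i$ in the order of their hub, and do the same for $B_z$. This changes neither the rank sequences of the augments nor the ranks of the plain nodes. Now $I$ occupies at each hub the position that $O$ occupied. Since each $I_z(i,j)$ is stable, $I$ is stable.

Delete $I$. No rank increases, and each overtaken position moves forward by one. So every plain node of $S\setminus I$ has a rank which decreases. By Claim~\emph{(i)}, the new rank sequences of an augment are at most $c^{i,\mu}$ and $d^{j,\nu}$, and it remains safe by admissibility. Hence the new ordering is feasible for $f-\mathbf 1_S$.
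\done

\begin{Theorem}\label{Framed}
Let $G$ be a graph with a frame and let $k\ge\chi(G)$. If $K$ is empty or $K=\delta(u)$ for a hub $u$, then $G$ is $f^k_K$-paintable.
\end{Theorem}

\Proof Let $f=f^k_K$. We can assume that $u$ is a left hub. Take a coloring $\varphi:V\rightarrow\{1,\dots,k\}$ which uses the colors $1,\dots,|K|$ on $K$. As in \cite{Galvin}, order the left hubs by decreasing color and the right hubs by increasing color. The rank of $v$ is at most $f(v)+1-\varphi(v)$ at a left hub and at most $\varphi(v)$ at a right hub. So the condition on plain nodes holds.

Let $z$ be an augment, $A=A_z$ and $B=B_z$. The function $f$ is constant on $A$ and constant on $B$, and equals $k$ on both if $z$ is a left site. Let $\psi=k-\varphi$ if $z$ is a left site and $\psi=\varphi-1$ otherwise. Then $\psi$ is a coloring of $A\cup B$ by non-negative integers, and each $v\in A\cup B$ has rank at most $f(v)-\psi(v)$. Hence it suffices to show that $\Pi\,Q(A,B)$ fits $f$, where
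\[
\Pi=\det\big(x_v^{f(w)-\psi(w)}\big)_{v,w\in A}\ \det\big(x_v^{f(w)-\psi(w)}\big)_{v,w\in B}.
\]
Let $B_1$ be the set of nodes of $B$ whose color occurs in $A$, and let $B_0=B\setminus B_1$. There are $|B_1|$ disjoint non-edges between $A$ and $B$, and $\psi$ is injective on $A\cup B_0$. The polynomial
\[
g=\det\big(x_v^{\psi(w)}\big)_{v,w\in A\cup B_0}\ \prod_{b\in B_1}x_b^{\psi(b)}
\]
is a multiple of $R(A,B_0)$. The terms of $\Pi$ are $\operatorname{sgn}(\pi)\prod_vx_v^{f(v)-\psi(\pi(v))}$, where $\pi$ permutes $A$ and permutes $B$. Such a term combines with a term of $g$ to give $\prod_vx_v^{f(v)}$ exactly when $\pi$ fixes each node of $B_1$. In that case the term of $g$ is unique and has the same sign. So this monomial has coefficient $|A|!\,|B_0|!$ in $g\Pi$, and $\Pi\,R(A,B_0)$ fits $f$. By Lemma~\ref{Lift} so does $\Pi\,Q(A,B)$. The ordering is feasible and Theorem~\ref{Engine} applies.
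\done

\section{The structure of rooted claw-free graphs}

\noindent
An edge $xy$ is \emph{flat} if it lies in no triangle. To \emph{augment} it is to replace $x$ and $y$ by disjoint non-empty cliques $X$ and $Y$, joined by an arbitrary non-empty set of edges, so that the neighbors outside $X\cup Y$ of each node of $X$ (of $Y$) are $N(x)\setminus\{y\}$ (are $N(y)\setminus\{x\}$). An \emph{augmentation} of a graph is obtained by augmenting pairwise disjoint flat edges. The next statement combines a theorem of Chv\'atal and Sbihi with one of Maffray and Reed.

\begin{Theorem}\label{CSMR}\emph{\cite{ChvSbi,MR}}
A connected claw-free perfect graph with no clique cutset is peculiar or is an augmentation of the line graph of a bipartite multigraph.
\end{Theorem}

\begin{Lemma}\label{RootHub}
Let $G$ be a connected augmentation of the line graph of a bipartite multigraph, with $\alpha(G)\ge3$ and no clique cutset. Then $G$ has a frame. If $K$ is a non-empty root, the frame can be chosen so that $K=\delta(u)$ for some hub $u$.
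\end{Lemma}

\Proof If $xy$ is an augmented edge, then $x$ and $y$ share a site $z$ of the multigraph, and no other edge meets a common end of $x$ and $y$. They are not parallel, for otherwise the connected graph $G$ would be the union of two cliques. Replace $x$ and $y$ by classes $X$ and $Y$ of parallel edges and declare $z$ an augment. Declare all remaining sites hubs. Since the flat edges are disjoint, no two augments are adjacent, and we have a frame.

No node $v$ has $N[v]$ a clique, since $N(v)$ would be a clique cutset. Moreover, if $z$ is an augment and $u$ is the hub of $A_z$, then $\delta(u)\ne A_z$. Otherwise $B_z$ would separate $A_z$ from the nodes outside $\delta(z)$, which exist because $\alpha(G)\ge3$. The same holds for $B_z$.

The nodes of $K$ pairwise share a site and the frame is bipartite, so they all share a site. Assume first that $K\subseteq\delta(u)$ for a hub $u$ and suppose, by contradiction, that there is a node $w\in\delta(u)\setminus K$. Let $v\in K$ have ends $u$ and $z$. It has a neighbor $y\in\delta(z)\setminus\delta(u)$. Since $K$ is a root, $w$ is adjacent to $y$ and hence, the frame being bipartite, $w\in\delta(z)$. As $v$ and $w$ are arbitrary, $\delta(u)\subseteq\delta(z)$. We have excluded this when $z$ is an augment. If $z$ is a hub then $N[v]=\delta(z)$ is a clique, again a contradiction. Hence $K=\delta(u)$.

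In the remaining case $K\subseteq\delta(z)$ for an augment $z$, and $K$ meets both $A_z$ and $B_z$. Let $u$ be the hub of $A_z$. A node $w\in\delta(u)\setminus A_z$ is universal to $A_z$ and null to $B_z$. Since $K$ is a root, it follows that $K\cap A_z$ is null to $B_z\setminus K$. Symmetrically, $K\cap B_z$ is null to $A_z\setminus K$. So moving the edges of $K$ from $z$ to a new hub gives the required frame.
\done

\begin{Definition}
A \emph{$1$-join} of $G(V,E)$ is a partition of $V$ into non-empty sets $V_1,V_2$, together with sets $X_i\subseteq V_i$, such that $X_1\cup X_2$ is a clique containing both ends of every edge between $V_1$ and $V_2$.
\end{Definition}

\noindent
If $G$ is connected and claw-free, then $X_1$ and $X_2$ are non-empty and $X_i$ is a root of $G[V_i]$. The relation between clique cutsets and $1$-joins is familiar from \cite{CSIV,CP}. We need a version which keeps track of a root, and we obtain it from distance layers, as in \cite{NS}.

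\begin{Lemma}\label{Layers}
Let $G(V,E)$ be a connected claw-free graph and let $(U,C,W)$ be a partition of $V$ such that $C$ is a non-empty clique, $U$ is null to $W$ and each node of $C$ has a neighbor in $U$. Let $L_0=C$ and, for $j\ge1$, let $L_j$ be the set of nodes of $W$ at distance $j$ from $C$. If some $L_j$ is not a clique, then $G$ has a $1$-join with $U\subseteq V_1$ and $|V_2|\ge4$. If moreover $L_1$ is a clique, we can also require $C\subseteq V_1$.
\end{Lemma}

\Proof Put $L_{-1}=U$ and take the least $j\ge0$ such that $L_{j+1}$ is not a clique. For $c\in L_j$ let $N^-(c)$ and $N^+(c)$ be its sets of neighbors in $L_{j-1}$ and $L_{j+1}$. The first is non-empty. Let $X_2=\{c\in L_j:N^+(c)\ne\emptyset\}$. By claw-freeness, $N^-(c)$ and $N^+(c)$ are cliques for $c\in X_2$, and for all $c,d\in L_j$
\begin{equation}\label{Nest}
N^+(c)\subseteq N^+(d)\quad\text{or}\quad N^-(c)\subseteq N^-(d).
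\end{equation}
Let $y,y'\in L_{j+1}$ be non-adjacent, with neighbors $c,c'\in X_2$ respectively. No node of $L_j$ is adjacent to both $y$ and $y'$. By (\ref{Nest}) the sets $N^-(c)$ and $N^-(c')$ are equal, say to $Z$, and $Z\subseteq N^-(d)$ for every $d\in L_j$.

Suppose that $N^-(d)\ne Z$ for some $d\in X_2$. By (\ref{Nest}) we have $N^+(d)\subseteq N^+(c)\cap N^+(c')$. Then $d$ is adjacent to neither $y$ nor $y'$, and any $w\in N^+(d)$ is adjacent to both. So $(w:d,y,y')$ is a claw, a contradiction. Hence $V_2=X_2\cup L_{j+1}\cup L_{j+2}\cup\cdots$ and $V_1=V\setminus V_2$ form a $1$-join with $X_1=Z\cup(L_j\setminus X_2)$. We have $c,c',y,y'\in V_2$, and $C\subseteq V_1$ if $j\ge1$.
\done

\begin{Theorem}\label{Structure}
Let $G(V,E)$ be a connected claw-free graph and $K$ a root. Then one of the following holds:
\begin{description}
\item[\emph{(i)}] $G$ has no clique cutset;
\item[\emph{(ii)}] $G$ is a clique-strip with $K=H_0$ or $K=\emptyset$;
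\item[\emph{(iii)}] $G$ has a $1$-join with $K\subseteq V_1$ or $K=X_1\cup X_2$.
\end{description}
\end{Theorem}

\Proof Assume first that $K\ne\emptyset$ and $N(K)$ is a clique, possibly empty. Adding a node $r$ with neighborhood $K$ creates no claw. Apply Lemma~\ref{Layers} with $U=\{r\}$ and $C=K$, and delete $r$. We obtain \emph{(ii)} if all the layers are cliques, and \emph{(iii)} with $K\subseteq V_1$ otherwise.

Hence we can assume that either $K=\emptyset$ or $N(K)$ contains two non-adjacent nodes $y,y'$. We also assume that \emph{(i)} and \emph{(ii)} fail.

\Claim{i}{$G$ has a $1$-join.}
Let $C$ be a minimal clique cutset. Each node of $C$ has a neighbor in every component of $G-C$, so there are exactly two components $U$ and $W$. If $K=\emptyset$ let $G^+=G$. Otherwise obtain $G^+$ by adding a node $r$ adjacent to the nodes of $K$ and a node $r'$ adjacent only to $r$; this graph is claw-free. In the latter case $K\not\subseteq C$, since $K$ is a root. So $K$ meets exactly one of $U$ and $W$, and we add $r$ and $r'$ to that set.

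Apply Lemma~\ref{Layers} in $G^+$ to $(U,C,W)$ and to $(W,C,U)$. If we obtain a $1$-join, both its sides contain nodes of $G$, and it restricts to a $1$-join of $G$. Otherwise $G^+$ is a clique-strip and, since \emph{(ii)} fails, $K\ne\emptyset$. Let $v,v'\in K$ be neighbors of $y,y'$ respectively. No node of $K$ is adjacent to both $y$ and $y'$, so $(v,v',r:y,y',r')$ is a net in $G^+$. The nodes $y,y',r'$ lie in three different cliques of the strip. The path of the net joining the outer two must meet the clique containing the middle one. But that path contains neither the middle node nor its neighbor in the net, a contradiction.
\EndClaim{i}

If $K$ lies in one side of the $1$-join, then \emph{(iii)} holds by symmetry. Otherwise $K\subseteq X_1\cup X_2$ and $K$ meets both sets. Suppose, by contradiction and without loss of generality, that there is a node $w\in X_1\setminus K$, and let $v\in K\cap X_2$. Since $K$ is a root and $w$ is null to $V_2\setminus X_2$, we have $N[v]=X_1\cup X_2$. Each node of $(X_1\cup X_2)\setminus K$ is universal to $K$, and hence adjacent to all other nodes of $N(K)$. It follows that $y,y'\notin X_1\cup X_2$ and that $w$ is adjacent to both. But then $(w:v,y,y')$ is a claw, a contradiction. So $K=X_1\cup X_2$.
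\done

\section{The On-line List Coloring Problem on the two classes}

\noindent
Let $\mathcal C$ be the class of claw-free graphs in which every connected induced subgraph with no clique cutset is perfect or has stability number at most two. It is closed under taking induced subgraphs and contains all claw-free perfect graphs.

\begin{Theorem}\label{Main}
Let $G\in\mathcal C$, let $K$ be a root of $G$ and let $k\ge\chi(G)$. Then $G$ is $f^k_K$-paintable. In particular $\chi_P(G)=\chi_\ell(G)=\chi(G)$.
\end{Theorem}

\Proof We use induction on the number of nodes, together with Proposition~\ref{Basic}. Components can be treated separately, so we assume that $G$ is connected and consider the three outcomes of Theorem~\ref{Structure}.

Suppose that $G$ has no clique cutset. If $\alpha(G)\le2$ we apply \emph{(ii)} of Theorem~\ref{Three}. Otherwise $G$ is perfect and Theorem~\ref{CSMR} applies. If $G$ is peculiar we conclude by \emph{(iii)} of Theorem~\ref{Three}. If it is an augmentation we conclude by Lemma~\ref{RootHub} and Theorem~\ref{Framed}.

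If $G$ is a clique-strip with $K=H_0$ or $K=\emptyset$, we apply Theorem~\ref{Strip}.

Finally, suppose that $G$ has a $1$-join as in \emph{(iii)} of Theorem~\ref{Structure}. The set $K\cap V_1$ is $K$ or $X_1$, and so is a root of $G[V_1]$. By induction $G[V_1]$ is $f^k_{K\cap V_1}$-paintable, and hence $f^k_K$-paintable. For $v\in V_2$ let $g(v)=f^k_K(v)-|N(v)\cap V_1|$. On $V_2\setminus X_2$ we have $g=k$. On $X_2$ we have $g=k-|X_1|\ge|X_2|$ if $K\subseteq V_1$, and $g=|X_2|$ if $K=X_1\cup X_2$. By induction, with root $X_2$, the graph $G[V_2]$ is $g$-paintable. The first assertion follows by \emph{(iii)} of Proposition~\ref{Basic}, and the second is the case $K=\emptyset$.
\done

\begin{Definition}\emph{\cite{CSsurvey}}
A graph $G(V,E)$ is a \emph{fuzzy circular interval graph} if there are a map $\theta$ from $V$ to a circle and a finite family of closed intervals of the circle, each with two distinct ends, none containing another and no two sharing an end, such that:
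\begin{description}
\item[\emph{(i)}] nodes with the same image are adjacent;
\item[\emph{(ii)}] if $uv\in E$ and $\theta(u)\ne\theta(v)$ then some interval contains $\theta(u)$ and $\theta(v)$;
\item[\emph{(iii)}] if $uv\notin E$ then $\theta(u)$ and $\theta(v)$ are the two ends of any interval containing both.
\end{description}
\end{Definition}

\noindent
For example, augment one edge of a cycle of length nine so that its two cliques induce a square. The result is a fuzzy circular interval graph. It is not perfect, and it is not circular-arc because some node is null to the square.

\begin{Theorem}\label{Fuzzy}
Every fuzzy circular interval graph $G$ satisfies $AT(G)=\chi_P(G)=\chi_\ell(G)=\chi(G)$.
\end{Theorem}

\Proof Let $k=\chi(G)$. For an interval $[p,q]$ of the family, read clockwise, let $A=\theta^{-1}(p)$ and $B=\theta^{-1}(q)$. Call the interval \emph{fuzzy} if there is a non-edge between $A$ and $B$. In this case no other interval contains both $p$ and $q$, and $(A,B)$ is a homogeneous pair, since $p$ and $q$ are ends of no other interval. A reduction at $(A,B)$ changes only edges between $A$ and $B$, so the new graph has the same representation. Perform one reduction for each fuzzy interval and let $\overline G$ be the final graph. By Theorem~\ref{Reduction}, $\chi(\overline G)\le k$, and $G$ is $k$-AT provided that $\overline G$ is.

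Choose $\varepsilon>0$ smaller than half the distance between any two distinct points which are images or ends. For each fuzzy interval $[p,q]$, with the partition $(B_0,B_1)$ used in its reduction, move the nodes of $B_1$ to $q+\varepsilon$ and add the interval $[p+\varepsilon,q+\varepsilon]$. Of the nodes originally mapped into $[p,q]$, the old interval now contains all but $B_1$ and the new one all but $A$. Neither contains any other node. Hence two nodes are adjacent in $\overline G$ exactly when their images coincide or lie in a common interval.

Give each node the arc which starts at its image and runs clockwise as far as some interval containing that image reaches (a single point if there is no such interval). Two of these arcs meet exactly when one contains the starting point of the other, that is, when the two nodes are adjacent. So $\overline G$ is a circular-arc graph and is $k$-AT by \emph{(i)} of Theorem~\ref{Three}. It follows that $AT(G)\le k$. By Proposition~\ref{Basic} we have $\chi\le\chi_\ell\le\chi_P\le AT$, and the theorem follows.
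\done

\begin{thebibliography}{99}

\bibitem{AMS} S. Akbari, V. S. Mirrokni, B. S. Sadjad, A relation between choosability and uniquely list colorability, J. Combin. Theory Ser. B 96 (2006) 577--583.

\bibitem{AlonTarsi} N. Alon, M. Tarsi, Colorings and orientations of graphs, Combinatorica 12 (1992) 125--134.

\bibitem{CK} M. Chudnovsky, A. D. King, Optimal antithickenings of claw-free trigraphs, preprint, 2011.

\bibitem{CP} M. Chudnovsky, M. Plumettaz, The structure of claw-free perfect graphs, J. Graph Theory 75 (2014) 203--230.

\bibitem{CSsurvey} M. Chudnovsky, P. Seymour, The structure of claw-free graphs, in: Surveys in Combinatorics 2005, Cambridge University Press, 2005, pp. 153--171.

\bibitem{CSroots} M. Chudnovsky, P. Seymour, The roots of the independence polynomial of a clawfree graph, J. Combin. Theory Ser. B 97 (2007) 350--357.

\bibitem{CSIV} M. Chudnovsky, P. Seymour, Claw-free graphs. IV. Decomposition theorem, J. Combin. Theory Ser. B 98 (2008) 839--938.

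\bibitem{ChvSbi} V. Chv\'atal, N. Sbihi, Recognizing claw-free perfect graphs, J. Combin. Theory Ser. B 44 (1988) 154--176.

\bibitem{GS} D. Gale, L. S. Shapley, College admissions and the stability of marriage, Amer. Math. Monthly 69 (1962) 9--15.

\bibitem{Galvin} F. Galvin, The list chromatic index of a bipartite multigraph, J. Combin. Theory Ser. B 63 (1995) 153--158.

\bibitem{GM97} S. Gravier, F. Maffray, Choice number of 3-colorable elementary graphs, Discrete Math. 165/166 (1997) 353--358.

\bibitem{GMP} S. Gravier, F. Maffray, L. Pastor, On the choosability of claw-free perfect graphs, Graphs Combin. 32 (2016) 2393--2413.

\bibitem{HWZ} P.-Y. Huang, T.-L. Wong, X. Zhu, Application of polynomial method to on-line list colouring of graphs, European J. Combin. 33 (2012) 872--883.

\bibitem{KC} A. S. Kelso, V. P. Crawford, Job matching, coalition formation, and gross substitutes, Econometrica 50 (1982) 1483--1504.

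\bibitem{KKLZ} S.-J. Kim, Y. S. Kwon, D. D.-F. Liu, X. Zhu, On-line list colouring of complete multipartite graphs, Electron. J. Combin. 19 (2012) P41.

\bibitem{KR} A. D. King, B. Reed, Asymptotics of the chromatic number for quasi-line graphs, arXiv:1102.0805, 2011.

\bibitem{Lason} M. Laso\'n, A generalization of Combinatorial Nullstellensatz, Electron. J. Combin. 17 (2010) N32.

\bibitem{MR} F. Maffray, B. A. Reed, A description of claw-free perfect graphs, J. Combin. Theory Ser. B 75 (1999) 134--156.

\bibitem{MNS} S. Mishra, N. Narayanan, U. Shankar, Claw-free perfect graphs are chromatic-choosable, arXiv:2611.01068, 2026.

\bibitem{NVS} N. Narayanan, N. K. Vasudevan, K. Somasundaram, Elementary graphs are chromatic-choosable, arXiv:2610.16258, 2026.

\bibitem{NS} P. Nobili, A. Sassano, An $\mathcal O(n\sqrt m)$ algorithm for the weighted stable set problem in \{claw, net\}-free graphs with $\alpha(G)\ge4$, arXiv:1501.05851, 2015.

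\bibitem{PW} D. Peterson, D. R. Woodall, Edge-choosability in line-perfect multigraphs, Discrete Math. 202 (1999) 191--199.

\bibitem{PrW} A. Prowse, D. R. Woodall, Choosability of powers of circuits, Graphs Combin. 19 (2003) 137--144.

\bibitem{Schauz09} U. Schauz, Mr. Paint and Mrs. Correct, Electron. J. Combin. 16 (2009) R77.

\bibitem{Schauz10} U. Schauz, Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants, Electron. J. Combin. 17 (2010) R13.

\bibitem{Tao} R. Tao, List colouring of circular-arc graphs, arXiv:2611.20947, 2026.

\bibitem{Zhu} X. Zhu, On-line list colouring of graphs, Electron. J. Combin. 16 (2009) R127.

\end{thebibliography}

\end{document}
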